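\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title[Global hypersymplectic structures]{Extremal discs and global hypersymplectic structures on cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct hypersymplectic structures without degeneracy locus on the whole cotangent bundle of a large class of K\"ahler manifolds. The class includes metrics on every bounded convex domain, and an open set of metrics in the locally symmetric K\"ahler class of every compact ball quotient. No symmetry or analyticity is assumed. On the universal cover we identify all the complex structures, show that every product structure is a global product, and prove that the leaves of these products are complete. The cotangent bundle is realised as a moduli space of holomorphic discs.
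\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hypersymplectic manifolds were introduced by Hitchin \cite{Hit} as the split-signature counterparts of hyperk\"ahler manifolds.

\begin{definition}
A \emph{hypersymplectic structure} on $M^{4n}$ consists of a metric $g$ of signature $(2n,2n)$ and parallel skew-adjoint endomorphisms $I,S,T$ with $-I^2=S^2=T^2=1$ and $T=IS=-SI$.
\end{definition}

The metric is Ricci-flat, with holonomy in $\mathrm{Sp}(2n,\R)$. Put $\omega_I=g(I\cdot,\cdot)$, and define $\omega_S$ and $\omega_T$ in the same way. The forms
\begin{equation}\label{pencil}
\Omega_\theta=\omega_I+\cos\theta\,\omega_S+\sin\theta\,\omega_T
\end{equation}
have rank $2n$. Their kernels are parallel null foliations $\mathcal F_\theta$, whose leaves are flat and totally geodesic. Any two of these foliations form a local product structure. There is also a family of complex structures $I_\zeta$ in the span of $I,S,T$, parametrised by the unit disc, with $I_0=I$.

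The main difficulty in the subject is global. Hypersymplectic quotients are usually hypersymplectic only outside a \emph{degeneracy locus} \cite{Hit,DS,Ro2}. Bielawski, Rom\~ao and R\"oser \cite{BRR} studied the analogue of Kronheimer's metric on $T^*G^\C$ \cite{Kr}, obtained from the Nahm--Schmid equations. They showed that its degeneracy locus is non-empty for every non-abelian compact $G$. They identified the complex structure near the zero section, and the product structure near a diagonal. Similarly, the general construction of Feix and Kaledin \cite{Fe,Ka}, and its split-signature version \cite{Ro}, produce a structure only near the zero section of $T^*N$, and only for real-analytic K\"ahler manifolds $N$.

One would like to know when the degeneracy locus is absent and these identifications are global. The global examples of this kind known to us come from special geometries, such as certain toric quotients \cite{DS} and the cotangent bundle of Teichm\"uller space \cite{MST}; see also \cite{EM}. We show that the global statements follow from a convexity condition on the K\"ahler potential.

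\begin{theorem}\label{main}
Let $N$ be a K\"ahler manifold whose universal cover is a domain $D\subset\C^n$ with K\"ahler form $\omega=\frac i2\partial\bar\partial\rho$, where $\rho$ is smooth. Assume one of the following.
\begin{itemize}
\item[(A)] $D$ is convex, the real Hessian of $\rho$ is a complete Riemannian metric on $D$, and $\nabla\rho:D\to\R^{2n}$ is proper.
\item[(B)] $D$ is the unit ball and $\rho=-\log(1-|z|^2)+\phi$. With respect to the complex hyperbolic metric of holomorphic sectional curvature $-4$, both $d\phi$ and $\nabla d\phi$ have operator norm at most $\frac12$.
\end{itemize}
Then all of $T^*N$ carries a hypersymplectic structure for which $I$ is the standard complex structure and $\omega_S+i\omega_T=i\,dq\wedge dp$. The metric is invariant under rotation of the fibres and restricts to the K\"ahler metric on the zero section. The universal cover $\M=T^*D$ has the following properties.
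\begin{itemize}
\item[(i)] $(\M,I_\zeta)$ is biholomorphic to $D\times\C^n$ for every $|\zeta|<1$.
\item[(ii)] The leaves of $\mathcal F_\theta$ are the fibres of a submersion $\pi_\theta:\M\to D$ with $\pi_\theta^*\omega=\Omega_\theta$. For distinct angles $\theta,\theta'$, the map $(\pi_\theta,\pi_{\theta'}):\M\to D\times D$ is a diffeomorphism.
\item[(iii)] Every leaf of every $\mathcal F_\theta$ is a complete affine space.
\end{itemize}
\end{theorem}

Every bounded convex domain has a potential of type (A). On a compact ball quotient, (B) describes a neighbourhood of the locally symmetric metric in its K\"ahler class. So in every dimension $4n$ we obtain infinite-dimensional families of such structures over compact manifolds $N$. Among them are structures with holonomy equal to $\mathrm{Sp}(2n,\R)$ (Proposition \ref{hol}). We know of no earlier result, in either signature, that extends an open set of K\"ahler metrics on a compact manifold to the whole cotangent bundle.

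The theorem has two limits. It concerns the side of negative curvature, and the moduli spaces of \cite{BRR} remain degenerate. Also, (iii) gives completeness only for geodesics tangent to the $\mathcal F_\theta$. For $n=1$ these are all the null geodesics, but we do not prove full geodesic completeness.

The points of $\M$ will be critical points of the mean value of $\rho$ over boundaries of holomorphic discs. With a different reality condition, this functional is the action used for cotangent bundles in projective superspace \cite{GK}. Holomorphic discs entered split-signature twistor theory in the work of LeBrun and Mason \cite{LM}, and discs attached to the graph of $\partial\rho$ appear in \cite{Don}. Our use of convexity, including the projective form needed for (B), is modelled on Lempert's theory of extremal discs \cite{Le1,Le2}. For boundary value problems in that theory see \cite{CHL}. When $n=1$, our discs parametrise Hele-Shaw domains \cite{RWN}. Hedenmalm and Shimorin \cite{HS} proved that these stay regular on real-analytic surfaces of non-positive curvature.

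Section 2 introduces the equation for extremal discs. In Section 3 we show that their moduli space is hypersymplectic outside a degeneracy locus, for any smooth K\"ahler potential. Section 4 proves that this locus is empty under (A) or (B), and gives a compactness theorem. Section 5 treats the complex and product structures and completes the proof of Theorem \ref{main}. Section 6 contains consequences and examples.

\section{The equation for extremal discs}

Let $D\subset\C^n$ be a domain, $\rho$ a smooth strictly plurisubharmonic function on $D$, and $\omega=\frac i2\partial\bar\partial\rho$. We write $u\cdot v=\sum u_jv_j$, and we regard $\partial\rho=(\rho_1,\dots,\rho_n)$ as a map $D\to\C^n$. Its real derivative at $z$ is
\[
(L_z\xi)_j=\sum_k\bigl(\rho_{jk}\xi^k+\rho_{j\bar k}\bar\xi^k\bigr).
\]
The form $\RE(L_z\xi\cdot\xi')$ is half the real Hessian of $\rho$, so it is symmetric.

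Let $\Delta$ be the unit disc. On its boundary we write $\zeta=e^{i\theta}$, and $\oint$ denotes the mean value over $\theta$. Let $\HH$ be the space of holomorphic maps $\Delta\to\C^n$ with boundary values in the Sobolev space $W^{1,2}(S^1)$.

\begin{definition}
A map $f\in\HH$ with $f(\overline\Delta)\subset D$ is an \emph{extremal disc} if the loop $\partial\rho(f)$ has no Fourier modes of degree less than $-1$. The loop then extends to a meromorphic map
\[
\sigma(\zeta)=p\,\zeta^{-1}+\sigma_0+\sigma_1\zeta+\cdots
\]
on $\Delta$. We put $q=f(0)$ and $t=p\cdot f'(0)$.
\end{definition}

Extremal discs with given $(q,p)$ are exactly the critical points of
\begin{equation}\label{action}
\oint\rho(f)-2\RE\bigl(p\cdot f'(0)\bigr)\qquad\text{subject to } f(0)=q.
\end{equation}
Constant discs are extremal, with $p=0$.

Let $\xi$ be holomorphic with $L^2$ boundary values and $\xi(0)=0$. Let $\eta$ have $L^2$ boundary values and at most a simple pole at $0$, with residue $r$. The mean value property gives
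\begin{equation}\label{res}
\oint\eta\cdot\xi=r\cdot\xi'(0),\qquad \oint(\sigma\cdot\xi)^2=\bigl(p\cdot\xi'(0)\bigr)^2 .
\end{equation}
In particular, for $k\ge1$ and whenever the derivatives are in $L^2$,
\begin{equation}\label{cons}
\oint\partial_\theta^k\sigma\cdot\partial_\theta^kf=t,\qquad
\oint(\sigma\cdot\partial_\theta^kf)^2=(-1)^kt^2 .
\end{equation}

\begin{example}
The definition makes sense on any complex manifold with a K\"ahler potential. Take $G^\C$, for $G$ compact and connected, with $\rho(ue^{iX})=|X|^2$. In the left trivialisation $\partial\rho$ is a constant multiple of $X$. So a disc is extremal precisely when, on its boundary, $X$ is a $\mathfrak g$-valued trigonometric polynomial of degree at most one. By the Iwasawa decomposition of the loop group \cite{PS}, every such $X$ occurs and determines the disc up to left multiplication by $G$. The extremal discs therefore form $G\times\mathfrak g^3$, the manifold underlying the Nahm--Schmid moduli space of \cite{BRR}. This example is our motivation and is not used below.
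\end{example}

\section{The moduli space}

Let $\M\subset\HH$ be the set of extremal discs.

\subsection{The moduli space as a manifold}

\begin{definition}
The \emph{degeneracy locus} $\mathcal D$ consists of those $f\in\M$ for which there is a non-zero $\xi\in\HH$ such that $\xi(0)=0$ and $L_f\xi$ extends holomorphically to $\Delta$. We put $\M^0=\M\setminus\mathcal D$.
\end{definition}

\begin{proposition}\label{manifold}
$\M^0$ is open in $\M$ and is a smooth submanifold of $\HH$. The map $(q,p):\M^0\to D\times\C^n=T^*D$ is a local diffeomorphism.
\end{proposition}

\begin{proof}
Let $\Pi$ be the projection of $W^{1,2}(S^1,\C^n)$ onto the space $\HH_-$ of loops with only negative modes. The map
\[
\Phi(f)=\bigl(f(0),\,\Pi\,\partial\rho(f)\bigr)\in\C^n\times\HH_-
\]
is smooth on an open subset of $\HH$, and $\M=\Phi^{-1}(\C^n\times\C^n\zeta^{-1})$.

For $m\in W^{1,2}$, the commutator of $\Pi$ with multiplication by $m$ is compact, since it has finite rank when $m$ is a trigonometric polynomial. So on $\{\xi\in\HH:\xi(0)=0\}$, the operator $\xi\mapsto\Pi L_f\xi$ is a compact perturbation of the Toeplitz operator with symbol $(\rho_{j\bar k}(f))$, applied to $\bar\xi\in\HH_-$. Toeplitz operators with invertible symbol are Fredholm. Our symbol is positive definite, hence homotopic to the identity through invertible symbols. Thus $d\Phi_f$ is Fredholm of index zero. By definition it is injective exactly when $f\notin\mathcal D$. The inverse function theorem completes the proof.
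\end{proof}

\subsection{Group actions}\label{actions}

The rotations $R_\alpha f=f(e^{i\alpha}\,\cdot)$ act continuously on $\M^0$, and they cover the action $(q,p)\mapsto(q,e^{-i\alpha}p)$. As $(q,p)$ is a local chart, the action on $\M^0$ is smooth. Evaluation at $1$ is a bounded linear map on $\HH$, so
\[
\pi_\theta(f):=f(e^{i\theta})=(R_\theta f)(1)
\]
is a smooth function of $(f,\theta)$. It follows that $f(\zeta)$ and $\zeta\sigma(\zeta)$ are smooth on $\M^0\times\overline\Delta$.

Next let $\psi:(D,\omega)\to(\tilde D,\tilde\omega)$ be a biholomorphic isometry. Then $\psi^*\partial\tilde\rho-\partial\rho$ is a holomorphic $1$-form. Hence $f\mapsto\psi\circ f$ preserves extremal discs and the degeneracy locus, and $(q,p)$ transforms as a covector. In particular, the construction depends only on $\omega$.

\subsection{Hypersymplectic interpretation}

We shall use Hitchin's criterion \cite{Hit}. Suppose that three $2$-forms are, at each point, the forms $\omega_I,\omega_S,\omega_T$ of a linear hypersymplectic structure. If they are closed, they define a hypersymplectic structure.

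\begin{theorem}\label{hs}
There is a hypersymplectic structure on $\M^0$ with $\Omega_\theta=\pi_\theta^*\omega$. The map $(q,p)$ is $I$-holomorphic, and $\omega_S+i\omega_T=i\,dq\wedge dp$. Rotations act by isometries, and $g$ restricts to the K\"ahler metric on the constant discs.
\end{theorem}

\begin{proof}
Consider the closed complex $2$-forms
\[
\Omega(\zeta)=\frac i2\sum_{j=1}^n df^j(\zeta)\wedge d\sigma_j(\zeta)
\]
on $\M^0$. They have rank at most $2n$, and they are meromorphic in $\zeta$ with a simple pole at $0$. On the circle $\sigma=\partial\rho(f)$, so $\Omega(e^{i\theta})=\pi_\theta^*\omega$ is real. By reflection,
\[
\Omega(\zeta)=\zeta^{-1}\Omega_-+\omega_I+\zeta\,\overline{\Omega_-},
\qquad \Omega_-=\frac i2\,dq\wedge dp ,
\]
where $\omega_I$ is real and closed. Setting $\omega_S+i\omega_T=2\Omega_-$ gives \eqref{pencil}.

Now fix a point, and let $I$ be the complex structure given by the chart $(q,p)$. Let $\epsilon$ be the standard symplectic form of $\C^{2n}$. For $\C^{2n}$-valued $1$-forms write $\epsilon(\alpha,\beta)=\sum\epsilon_{ab}\alpha^a\wedge\beta^b$; this is symmetric in $\alpha,\beta$. Choose a $(1,0)$-coframe $\vartheta$ with $\Omega_-=\epsilon(\vartheta,\vartheta)$.

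For small $\zeta$ the form $\zeta\Omega(\zeta)$ has rank exactly $2n$, and its kernel is $T^{0,1}+O(\zeta)$. Evaluating it on two vectors of the kernel, to first order in $\zeta$, shows that $\omega_I$ has no $(0,2)$-part. So $\omega_I=2\epsilon(\vartheta,A\bar\vartheta)$ for a matrix $A$, and
\[
\zeta\Omega(\zeta)=\epsilon(\vartheta+\zeta A\bar\vartheta,\vartheta+\zeta A\bar\vartheta)
+\zeta^2\bigl(\epsilon(\bar\vartheta,\bar\vartheta)-\epsilon(A\bar\vartheta,A\bar\vartheta)\bigr).
\]
The bound on the rank forces the last bracket to vanish, so $A$ is symplectic. Since $\omega_I$ is real,
\[
\epsilon(\vartheta,A\bar\vartheta)=\epsilon(\bar\vartheta,\bar A\vartheta)=\epsilon(A\bar A\vartheta,A\bar\vartheta),
\]
and hence $A\bar A=1$. Thus $v\mapsto A\bar v$ is a real structure on $(\C^{2n},\epsilon)$. Passing to a real symplectic basis, we may assume $A=1$. Then
\begin{equation}\label{normal}
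\zeta\Omega(\zeta)=\epsilon(\vartheta+\zeta\bar\vartheta,\vartheta+\zeta\bar\vartheta).
\end{equation}
Use $(\RE\vartheta,\IM\vartheta)$ to write tangent vectors as pairs $(a,b)\in\R^{2n}\times\R^{2n}$. Our three forms are then those of the linear hypersymplectic structure
\begin{gather*}
I(a,b)=(-b,a),\qquad S(a,b)=(b,a),\qquad T=IS,\\
g\bigl((a,b),(a',b')\bigr)=4\epsilon(b,a')-4\epsilon(a,b').
\end{gather*}
Hitchin's criterion now applies.

We have $R_\alpha^*\Omega_\theta=\Omega_{\theta+\alpha}$, so rotations preserve $\omega_I$ and $I$, hence $g$. On the constant discs every $\pi_\theta$ is the identity, so $\omega_I$ restricts to $\omega$.
\end{proof}

Constant discs are clearly non-degenerate. By \S\ref{actions}, the structures obtained in coordinate balls agree near the zero section. So the local existence theorem holds for every smooth K\"ahler manifold, without analyticity.

For $|\zeta|<1$, the complex structure $I_\zeta$ is the one whose $(1,0)$-forms are spanned by $\vartheta+\zeta\bar\vartheta$.

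\begin{proposition}\label{etale}
The following maps are local diffeomorphisms on $\M^0$.
\begin{itemize}
\item[(a)] $E_\zeta(f)=(f(\zeta),\zeta\sigma(\zeta))\in D\times\C^n$, for $|\zeta|<1$. This map is $I_\zeta$-holomorphic, and $E_0=(q,p)$.
\item[(b)] $(\pi_\theta,\pi_{\theta'})\in D\times D$, for distinct angles $\theta,\theta'$.
\item[(c)] $(\pi_\theta,\partial_\theta\pi_\theta)\in TD$.
\end{itemize}
The fibres of $\pi_\theta$ are tangent to $\mathcal F_\theta$. If the map in {\rm(c)} is bijective, the leaves of $\mathcal F_\theta$ are complete affine spaces.
\end{proposition}

\begin{proof}
By \eqref{normal}, $\zeta\Omega(\zeta)$ has rank exactly $2n$. So the differentials of the components of $E_\zeta$ span the same space as $\vartheta+\zeta\bar\vartheta$. This proves (a).

Similarly, $\pi_\theta^*\omega=\Omega_\theta$ has rank $2n$, so $\pi_\theta$ is a submersion with kernel
\[
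\mathcal F_\theta=\{a\cos\tfrac\theta2+b\sin\tfrac\theta2=0\}.
\]
Two different kernels are transverse, which proves (b).

Identify $TD$ with the real cotangent bundle of $D$ by $v\mapsto\omega(v,\cdot)$. By Cartan's formula, the map in (c) pulls the canonical symplectic form back to $\partial_\theta\Omega_\theta=-\sin\theta\,\omega_S+\cos\theta\,\omega_T$. This form is non-degenerate, which proves (c).

Finally, let $h$ be the pull-back by $\pi_\theta$ of a function on $D$. Since $\nabla dh$ is symmetric and $\mathcal F_\theta$ is parallel, $\nabla_Ydh=0$ for $Y\in\mathcal F_\theta$. So the Hamiltonian vector field of $h$ for the parallel form $\partial_\theta\Omega_\theta$ is parallel along the leaves. These vector fields generate the translations of the fibres of the cotangent bundle. The last assertion follows.
\end{proof}

\section{Convexity and the degeneracy locus}

From now on we assume (A) or (B). We put $c=0$ in case (A) and $c=1$ in case (B).

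\subsection{A monotone kernel}

For $z,w\in D$ and $\xi\in\C^n$, define
\begin{align*}
F(z,w)&=\bigl(\partial\rho(z)-\partial\rho(w)\bigr)\cdot(z-w)
-c\,\bigl(\partial\rho(z)\cdot(z-w)\bigr)\bigl(\partial\rho(w)\cdot(z-w)\bigr),\\
\gamma_z(\xi)&=\RE\bigl(L_z\xi\cdot\xi-c\,(\partial\rho(z)\cdot\xi)^2\bigr)
=\lim_{s\to0}s^{-2}\RE F(z+s\xi,z).
\end{align*}

\begin{lemma}\label{kernel}
The form $\gamma$ is a complete Riemannian metric on $D$, the map $\partial\rho$ is proper, and $\RE F\ge0$. Moreover, for each compact $K\subset D$ there is $\varepsilon>0$ such that, for every $M>0$ and a suitable constant $C_M$,
\begin{equation}\label{coercive}
\RE F(z,w)\ \ge\ \varepsilon\,|\partial\rho(z)|+M|z|-C_M\qquad(z\in D,\ w\in K).
\end{equation}
\end{lemma}

Since $\gamma(\xi)+\gamma(i\xi)=2\sum\rho_{j\bar k}\xi^j\bar\xi^k$, the lemma also shows that $\rho$ is strictly plurisubharmonic.

\begin{proof}
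In case (A), $\gamma$ is half the Hessian of $\rho$. We have $2\RE F(z,w)=\beta(z,w)+\beta(w,z)$, where
\[
\beta(z,w)=\rho(z)-\rho(w)-\langle\nabla\rho(w),z-w\rangle\ge0 .
\]
The map $\nabla\rho$ is a proper local diffeomorphism, hence onto. So $\rho$ has supporting affine functions of every slope, and $\beta(z,w)\ge M|z|-C_M$ for $w\in K$.

Let $r>0$ be less than the distance from $K$ to $\partial D$. Let $w'=w+ru$, where $u$ is a unit vector with $\langle\nabla\rho(z),u\rangle=|\nabla\rho(z)|$. Then $\beta(w',z)\ge0$ gives
\[
\beta(w,z)\ge r|\nabla\rho(z)|+\rho(w)-\rho(w').
\]
Adding the two estimates proves \eqref{coercive}.

In case (B), we have
\[
1+F(z,w)=\Lambda(z,w)\Lambda(w,z),\qquad \Lambda(z,w)=1+\partial\rho(z)\cdot(z-w).
\]
When $\phi=0$, the factor $\Lambda$ equals $\Lambda_0=(1-\bar z\cdot w)/(1-|z|^2)$. The product of the two factors is then $\cosh^2d$, where $d$ is the hyperbolic distance from $w$ to $z$. In general
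\[
\Lambda=\Lambda_0\,\bigl(1+\partial\phi(z)\cdot v\bigr),\qquad v=(z-w)/\Lambda_0 .
\]
Let $\varphi_z$ be the standard involution of the ball exchanging $0$ and $z$. The formulas for $\varphi_z$ and $\varphi_z'(0)$ in \cite[\S2.2]{Ru} give $v=-\varphi_z'(0)\varphi_z(w)$. Hence $v=\tanh d\cdot\dot\kappa(d)$, where $\kappa:[0,d]\to D$ is the unit speed geodesic from $w$ to $z$.

Put $h(s)=\partial\phi\cdot\dot\kappa(s)=\frac12\bigl(d\phi(\dot\kappa)-i\,d\phi(i\dot\kappa)\bigr)$. By hypothesis $|h|\le\frac14$ and $|h'|\le\frac14$. Multiplying out the two factors gives
\[
F=\sinh^2d\,\Bigl(1+\frac{h(d)-h(0)}{\tanh d}-h(0)h(d)\Bigr).
\]
Now $|h(d)-h(0)|\le\frac14\min(d,2)$ and $\min(d,2)\le2.1\tanh d$. Therefore
\[
\RE F\ge\tfrac25\sinh^2d .
\]
In particular $\gamma$ is at least $\frac25$ times the hyperbolic metric, so it is complete.

We also have $|\partial\rho(z)|\le C/(1-|z|^2)$, while $\cosh^2d\ge C_K^{-1}/(1-|z|^2)$ for $w\in K$. As $D$ is bounded, this gives \eqref{coercive}. Finally, $|\Lambda(z,0)|\ge\frac34/(1-|z|^2)$ shows that $\partial\rho$ is proper.
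\end{proof}

\subsection{The degeneracy locus is empty}

\begin{theorem}\label{nondeg}
Every extremal disc is non-degenerate, that is, $\M=\M^0$.
\end{theorem}

\begin{proof}
Suppose that $\xi(0)=0$ and that $L_f\xi$ extends holomorphically. Put $\ell=p\cdot\xi'(0)$. By \eqref{res},
\[
\oint\gamma_f(\xi)=-c\RE(\ell^2).
\]
Write $f_\theta=\partial_\theta f$. This is holomorphic and vanishes at $0$, and $L_ff_\theta=\partial_\theta\sigma$ has residue $-ip$. The symmetry of the Hessian and \eqref{res} give
\[
0=\RE\oint L_f\xi\cdot f_\theta=\RE\oint\partial_\theta\sigma\cdot\xi=\RE(-i\ell)=\IM\ell .
\]
So $\ell$ is real and $\oint\gamma_f(\xi)\le0$. Since $\gamma$ is positive definite, $\xi=0$.
\end{proof}

\subsection{Compactness}

By \eqref{cons} with $k=1$, every extremal disc satisfies
\begin{equation}\label{energy}
\oint\gamma_f(f_\theta)=\RE(t+ct^2).
\end{equation}

\begin{proposition}\label{compact}
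A subset of $\M$ on which $\oint(|f|+|\sigma|)$ is bounded is relatively compact.
\end{proposition}

\begin{proof}
We have $|p|\le\oint|\sigma|$ and $|f'(0)|\le\oint|f|$, so $t$ is bounded. By \eqref{energy}, the boundary loops have bounded $\gamma$-length. Each loop contains a point at which $|\partial\rho|\le\oint|\sigma|$. Since $\partial\rho$ is proper and $\gamma$ is complete, all the loops lie in one compact subset of $D$. The discs lie in its convex hull, which is again compact in $D$. There $\gamma$ is comparable to the Euclidean metric, so $\|f_\theta\|_2$ is bounded.

The discs are smooth, by Theorem \ref{nondeg} and \S\ref{actions}. We have $\partial_\theta^2\sigma=L_ff_{\theta\theta}+R$ with $|R|\le C|f_\theta|^2$. Hence
\[
\|R\|_2\le C\|f_\theta\|_\infty\|f_\theta\|_2\le C'\|f_{\theta\theta}\|_2^{1/2}.
\]
Now \eqref{cons} with $k=2$ gives
\[
\oint\gamma_f(f_{\theta\theta})=\RE(t-ct^2)-\RE\oint R\cdot f_{\theta\theta}
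\le C+C\|f_{\theta\theta}\|_2^{3/2}.
\]
So the set is bounded in $W^{2,2}$, and hence relatively compact in $\HH$. Any limit maps $\overline\Delta$ into $D$ and is extremal.
\end{proof}

\section{Complex and product structures}

We now show that all the maps in Proposition \ref{etale} are proper. In each case we extend the kernel $F$ meromorphically over the disc and apply the mean value property.

\subsection{Complex structures}

\begin{theorem}\label{cx}
For every $\zeta_0\in\Delta$, the map $E_{\zeta_0}:(\M,I_{\zeta_0})\to D\times\C^n$ is a biholomorphism.
\end{theorem}

\begin{proof}
Suppose that $E_{\zeta_0}(f)=(a,b)$ stays in a compact set. Put $\tau=\partial\rho(a)$ and
\[
h=(\sigma-\tau)\cdot(f-a)-c\,\bigl(\sigma\cdot(f-a)\bigr)\bigl(\tau\cdot(f-a)\bigr).
\]
The function $\zeta h$ is holomorphic and vanishes at $\zeta_0$. Therefore
\[
\frac{\zeta h(\zeta)}{(\zeta-\zeta_0)(1-\bar\zeta_0\zeta)}
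\]
is holomorphic on $\Delta$. On the circle it equals $F(f,a)/|\zeta-\zeta_0|^2$, which has non-negative real part. At $\zeta_0$ it equals $(b-\zeta_0\tau)\cdot f'(\zeta_0)/(1-|\zeta_0|^2)$. The Poisson and Cauchy formulas give
\[
\oint\RE F(f,a)\le C|f'(\zeta_0)|\le C'\oint|f| .
\]
Applying \eqref{coercive} with $M=C'+1$ bounds $\oint(|f|+|\sigma|)$. By Proposition \ref{compact}, $E_{\zeta_0}$ is proper. Being a local diffeomorphism, it is a covering map.

Take $\zeta_0=0$. If $p=0$, then $t=0$, and \eqref{energy} shows that $f$ is constant. So the covering $E_0$ has one sheet, and $\M\cong T^*D$ is connected. Since $D\times\C^n$ is simply connected, every $E_{\zeta_0}$ is bijective.
\end{proof}

\subsection{Product structures}

Fix two points $\zeta_1,\zeta_2$ on the circle, possibly equal, and put $P(\zeta)=(\zeta-\zeta_1)(\zeta-\zeta_2)$. For a holomorphic disc $f$ in $D$ that is smooth up to the boundary, define
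\[
B(f)=\begin{cases}
(f(\zeta_1),f(\zeta_2))\in D\times D,&\zeta_1\ne\zeta_2,\\
(f(\zeta_1),f_\theta(\zeta_1))\in TD,&\zeta_1=\zeta_2 .
\end{cases}
\]
We shall compare an extremal disc with an approximately extremal one having the same boundary data.

\begin{lemma}\label{comparison}
For each point $x_0$ in the target of $B$ there is a compact set $K\subset D$ with the following property. Given $\eta>0$, there are a neighbourhood $U$ of $x_0$ and a constant $C$ such that every $x\in U$ admits holomorphic maps $u,\tau:\Delta\to\C^n$, smooth up to the boundary, with
\[
u(\overline\Delta)\subset K,\qquad B(u)=x,\qquad
|\partial\rho(u)-\tau|\le\min(\eta,\,C|P|^2)\ \text{ on }S^1 .
\]
\end{lemma}

\begin{proof}
We first take $x=x_0$ and make the error $e=\partial\rho(u)-\tau$ as small as we wish on $S^1$.

Suppose $\zeta_1\neq\zeta_2$ and $x_0=(a,b)$. Let $K$ be a compact neighbourhood of the segment from $a$ to $b$. Approximate $s\mapsto\partial\rho(a+s(b-a))$ uniformly on $[0,1]$ by a polynomial map $Q$. The approximation persists on a sufficiently thin ellipse with major axis $[0,1]$. Let $\lambda$ map $\Delta$ conformally onto this ellipse, with $\lambda(\zeta_1)=0$ and $\lambda(\zeta_2)=1$. Take $u=a+\lambda(b-a)$ and $\tau=Q\circ\lambda$.

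Suppose instead that $\zeta_1=\zeta_2$ and $x_0=(a,v)$. Let $K$ be a compact neighbourhood of $a$. Take $\tau=\partial\rho(a)$ and
\[
u=a+\frac{v}{im}\bigl((\zeta/\zeta_1)^m-1\bigr),\qquad m\gg1 .
\]
In both cases we may assume that $u$ maps into the interior of $K$.

Next we make $e$ vanish to the same order as $P^2$, keeping it uniformly small. Its values at $\zeta_1$ and $\zeta_2$ are removed by adding a small affine map to $\tau$. To remove its $k$-th derivative at $\zeta_1$, for $k\ge1$, add to $\tau$ a suitable vector multiple of
\[
\chi(\zeta)\,m^{-k}\bigl((\zeta/\zeta_1)^m-1\bigr)^k .
\]
Here $\chi=(\zeta-\zeta_2)^2/(\zeta_1-\zeta_2)^2$ if the points are distinct, and $\chi=1$ otherwise. At $\zeta_1$, this function has vanishing derivatives of order less than $k$, and its $k$-th derivative is non-zero and independent of $m$. Its supremum tends to $0$ as $m\to\infty$. For distinct points we do this with $k=1$ at each point. For equal points we do it with $k=1,2,3$ in turn.

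Finally, for $x$ near $x_0$, add a small affine map to $u$ so that $B(u)=x$. Then add a small cubic polynomial to $\tau$ to restore the vanishing of $e$. The errors remain bounded in $C^4$, which gives a uniform constant $C$.
\end{proof}

\begin{theorem}\label{prod}
The map $B$ is a diffeomorphism from $\M$ onto $D\times D$ if $\zeta_1\ne\zeta_2$, and onto $TD$ if $\zeta_1=\zeta_2$.
\end{theorem}

\begin{proof}
By Proposition \ref{etale}, $B$ is a local diffeomorphism. Since $\M$ is connected and the target is simply connected, it is enough to show that $B$ is proper.

Fix $x_0$. Take $K$ from Lemma \ref{comparison}, and then $\varepsilon$ from \eqref{coercive}. In case (B) put $\eta=\varepsilon/8$, and in case (A) put $\eta=1$. Let $f\in\M$ with $B(f)\in U$. Let $u,\tau$ be the maps given by the lemma for $x=B(f)$, and let $e=\partial\rho(u)-\tau$. Put
\[
h=(\sigma-\tau)\cdot(f-u)-c\,\bigl(\sigma\cdot(f-u)\bigr)\bigl(\tau\cdot(f-u)\bigr).
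\]
The function $\zeta h$ is holomorphic and smooth up to the boundary. On the circle, both $f-u$ and $\sigma-\tau$ are $O(|P|)$. So $\zeta h/P^2$ is a bounded holomorphic function.

On the circle we have $W:=|P|^{-2}=\zeta_1\zeta_2\,\zeta^2/P^2$. Thus $Wh$ extends to a bounded holomorphic function vanishing at $0$, and $\oint Wh=0$. Also, on the circle,
\[
h=F(f,u)+\bigl(e\cdot(f-u)\bigr)\bigl(1+c\,\sigma\cdot(f-u)\bigr).
\]
It follows that
\begin{equation}\label{key}
\oint W\RE F(f,u)\ \le\ \oint W|e|\,|f-u|\ +\ c\oint W|e|\,|\sigma|\,|f-u|^2 .
\end{equation}
The integrand on the left is bounded and non-negative.

Since $W|e|\le C$, the first term on the right is at most $C'(1+\oint|f|)$. The second term occurs only in case (B). There $|f-u|\le2$, and \eqref{coercive} gives $\varepsilon|\sigma|\le\RE F(f,u)+C_1$. So this term is at most
\[
\frac{4\eta}\varepsilon\oint W\RE F(f,u)+\frac{4C_1}\varepsilon\oint W|e|
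\ \le\ \frac12\oint W\RE F(f,u)+C'' .
\]
We absorb the first part into the left side of \eqref{key}. As $W\ge\frac1{16}$, in both cases
\[
\oint\RE F(f,u)\le C'''\Bigl(1+\oint|f|\Bigr),
\]
uniformly for $f\in B^{-1}(U)$. Applying \eqref{coercive} with $M=C'''+1$ bounds $\oint(|f|+|\sigma|)$. By Proposition \ref{compact}, $B^{-1}(U)$ is relatively compact. Hence $B$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{hs}, \ref{nondeg} and \ref{cx}, the manifold $\M\cong T^*D$ is hypersymplectic and satisfies (i). Statements (ii) and (iii) follow from Theorem \ref{prod} and Proposition \ref{etale}. By \S\ref{actions}, the deck transformations of $D\to N$ act on $\M$ by their cotangent lifts. They preserve every $\Omega_\theta=\pi_\theta^*\omega$, so the structure descends to $T^*N$.
\end{proof}

\section{Consequences and examples}

\subsection{The K\"ahler potential and Darboux charts}

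\begin{corollary}
Let $\mathcal K(q,p)$ be the value of \eqref{action} at the extremal disc with data $(q,p)$. Then $\mathcal K$ is a smooth solution, on all of $D\times\C^n$, of
\[
\det(\partial\bar\partial\mathcal K)=(-1)^n,\qquad \mathcal K(q,0)=\rho(q).
\]
In case {\rm(A)}, $\mathcal K(q,p)$ is the minimum of \eqref{action}.
\end{corollary}

\begin{proof}
Differentiating \eqref{action} gives $\partial\mathcal K=\sigma_0\cdot dq-f'(0)\cdot dp$. Hence $\frac i2\partial\bar\partial\mathcal K$ is the constant term $\omega_I$ of $\Omega(\zeta)$. By \eqref{normal}, $\omega_I^{2n}$ is a universal multiple of $\Omega_-^n\wedge\overline{\Omega_-}{}^n$. The constant can be read off from $\rho=|z|^2$, for which $\mathcal K=|q|^2-|p|^2$. In case (A) the functional is convex.
\end{proof}

McDuff \cite{Mc} proved that complete simply connected K\"ahler manifolds of non-positive curvature are symplectically standard. For our manifolds the product structure supplies a canonical chart at each point.

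\begin{corollary}
For $a\in D$ and $v\in T_aD$, let $f$ be the extremal disc with $f(1)=a$ and $f'(1)=-v/2$. Then $v\mapsto f(-1)$ is a symplectomorphism $(T_aD,\omega_a)\to(D,\omega)$. It depends smoothly on $a$ and commutes with holomorphic isometries.
\end{corollary}

\begin{proof}
The map is a diffeomorphism by Theorem \ref{prod}. On the leaf $\{f(1)=a\}$ we have $\pi_\theta=a-\frac i2\theta v+O(\theta^2)$, so $\Omega_\theta=\frac14\theta^2\,v^*\omega_a+O(\theta^3)$ there. By \eqref{pencil} this forces $\Omega_\theta=\frac12(1-\cos\theta)\,v^*\omega_a$. Now put $\theta=\pi$.
\end{proof}

\subsection{Holonomy}

\begin{proposition}\label{hol}
Suppose that, at some point of $N$, the curvature tensor $R_{j\bar kl\bar m}$ is non-degenerate as a Hermitian form on $S^2T^{1,0}N$. Then the holonomy group of $T^*N$ is $\mathrm{Sp}(2n,\R)$. This applies to the complex hyperbolic metric and to all metrics sufficiently close to it.
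\end{proposition}

\begin{proof}
As in the hyperk\"ahler case \cite{Sa}, the complexified tangent bundle of $T^*N$ is $E\otimes\C^2$, with $E$ symplectic, and the curvature is a section $R$ of $S^4E^*$. The zero section is the fixed set of the rotations, so it is totally geodesic.

Along the zero section, the rotations split $E$ into Lagrangian subspaces $E_\pm$ of weights $\pm\frac12$. These correspond to $T^{1,0}N$ and $T^{0,1}N$. By invariance $R\in S^2E_+^*\otimes S^2E_-^*$, and this tensor is the curvature of $N$. If it is non-degenerate, the curvature endomorphisms span a space containing $S^2E_+$ and $S^2E_-$. These generate $S^2E=\mathfrak{sp}(2n,\C)$ as a Lie algebra.
\end{proof}

\subsection{Examples}

\begin{example}
If $D$ is bounded, the properness in (A) is automatic. Indeed, the squared length of the segment from $z_0$ to $z$ in the Hessian metric is at most $\langle\nabla\rho(z)-\nabla\rho(z_0),z-z_0\rangle$. Every bounded convex domain has a smooth self-concordant barrier \cite{NN}, and the Hessian metric of such a barrier is complete. So (A) is satisfied on every such domain.

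It also holds for $\rho=-\log\det(1-ZZ^*)$ on a matrix ball or on a complex linear section of one, such as the Siegel disc. Here the Hessian metric is induced from the complete invariant metric on positive definite matrices by $Z\mapsto\left(\begin{smallmatrix}1&Z\\Z^*&1\end{smallmatrix}\right)$. On $\C^n$, condition (A) holds for $\rho=|z|^2+\phi$ whenever $\phi$ is periodic and $\rho$ has positive definite Hessian. This gives non-flat structures on the cotangent bundles of complex tori.
\end{example}

\begin{example}
Some hypothesis is needed. Let $n=1$ and $\rho=\mp\log(1\mp|z|^2)$. The discs $f(\zeta)=r\zeta$ are extremal, with
\[
p=\frac r{1\mp r^2}.
\]
For the hyperbolic metric, $p$ increases from $0$ to $\infty$, as Theorem \ref{cx} predicts. For the round metric, $p$ has a maximum at $r=1$. So the hemisphere lies in the degeneracy locus, with $\xi=\zeta$.
\end{example}

\end{document}
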